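\documentclass[12pt]{amsart}

\usepackage{amsthm, amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{The asymptotic linking number as a pointwise limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the asymptotic linking number of two divergence--free vector fields, computed with minimal geodesics, exists almost everywhere and averages to the Hopf invariant. The fields need only have bounded variation. We also construct systems of short paths in Arnold's original sense for all Lipschitz fields. Examples show that the order of regularity is sharp in both results.
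\end{abstract}
\maketitle

\section{Introduction}
In this article we prove Arnold's theorem on the asymptotic linking number in its pointwise form, with no condition on the zeros of the vector fields. Throughout, $M$ is a closed connected oriented three--manifold with $H^1(M;\R)=0$, carrying a volume form $\mu$ and an arbitrary Riemannian metric. Two divergence--free vector fields $X,Y$ have the Hopf invariant
\[
\mathcal H(X,Y)=\int_M\eta_X\wedge i_Y\mu~,\qquad d\eta_X=i_X\mu~.
\]
Follow the flow line of $X$ from $x$ for time $T$ and that of $Y$ from $y$ for time $S$, close both curves by short paths, and divide the linking number by $TS$. Arnold~\cite{arn} stated that this quotient converges for almost all $(x,y)$, and that the limit has integral $\mathcal H(X,Y)$.

His argument needs a system of paths whose Gauss integrals with each other, and with flow segments of duration at most one, are uniformly bounded. Such systems are available for nowhere vanishing and for generic fields. Their existence in general, questioned by P.~Laurence, is left open in~\cite[p.~146]{ark}. Contreras and Iturriaga~\cite{ci} developed a version for invariant measures of nonsingular flows. Vogel~\cite{vog} treated all smooth divergence--free fields by closing with minimal geodesics and weakening the conclusion to convergence in $L^1$. The generalizations in~\cite{kv, ls} also use $L^1$--limits. The obstacle to pointwise convergence is that a flow line of a smooth field can turn infinitely often around a straight line in finite time, as Comte and Yomdin observed~\cite{cy}.

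We obtain two results.

First, the quotient considered by Vogel converges \emph{almost everywhere}, as well as in $L^1$, when the real parameters $T,S$ tend to infinity independently (Theorem~\ref{t:main}). To our knowledge this had not been proved for arbitrary smooth fields. We prove it for \emph{all divergence--free fields of bounded variation}, bounded or not. It fails for a field which lies in $W^{s,1}$ for every $s<1$ (Example~\ref{b:bv}). The main point is an estimate that holds simultaneously for all geodesics issuing from a point $y$ and is integrable in $y$.

Second, systems of short paths in Arnold's original sense exist for \emph{every pair of Lipschitz fields} (Theorem~\ref{t:sps}). This solves the problem in~\cite{ark}. For smooth fields the paths can be taken piecewise smooth, and then even the absolute Gauss integrals are bounded. No modulus of continuity weaker than Lipschitz is sufficient (Example~\ref{b:lip}).

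Paths are absolutely continuous, $\ell$ denotes length, and $D$ is the diameter of $M$. The flows of $X,Y$ are $\phi,\psi$. The letters $C,c$ denote positive constants which may change from line to line. We fix a global frame $E_1,E_2,E_3$ of $M$. For $a\in\R^3$ we put $E_a=\sum a_iE_i$ and write $h_a$ for the time--one map of $E_a$. Near $a=0$, the map $a\mapsto h_a(p)$ is a diffeomorphism onto a neighborhood of $p$.

\section{Linking forms}

We need a linking form whose singularity is known more precisely than by its order. Let $\widehat M$ be the compact manifold with boundary obtained by blowing up the diagonal in $M\times M$. A chart of $M$ gives coordinates $(p,r,u)\in\R^3\times[0,\infty)\times S^2$ on $\widehat M$, representing the pair $(p,p+ru)$. The Gauss form of $\R^3$ comes from the area form in the variable $u$. Its analogue on $M$ is well known, cf.~\cite{as, bc}, and we recall the construction.

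Put $\nu=\mu/\vol(M)$. The Poincar\'e dual of the diagonal is represented by $\pm(\nu(x)-\nu(y))$. It is also represented by a Thom form, which is the derivative of a cut--off global angular form~\cite{bt}. Adding a smooth form on $M\times M$ to the latter, we obtain a smooth $2$--form $\omega$ on $\widehat M$ with integral $\pm1$ over the spheres $r=0$ and with
\begin{equation}\label{g:dom}
d\omega=\pm(\nu(x)-\nu(y))~.
\end{equation}
Fix any such $\omega$. Set $L(v,w)=\omega((v,0),(0,w))$ off the diagonal and $L=0$ on it. For smooth divergence--free $X,Y$, apply Stokes's theorem to $\omega\wedge\eta_X(x)\wedge i_Y\mu(y)$. The term containing $d\omega$ vanishes for reasons of degree. With the right sign of $\omega$ we get
\begin{equation}\label{g:hopf}
\mathcal H(X,Y)=\int_{M\times M}L(X(x),Y(y))~\mu\wedge\mu~.
\end{equation}
For two paths $\alpha,\beta$ let
\[
I(\alpha,\beta)=\iint L(\dot\alpha,\dot\beta)\,ds\,dt~,\qquad
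J(\alpha,\beta)=\iint |L(\dot\alpha,\dot\beta)|\,ds\,dt~.
\]
Taking for $i_X\mu,i_Y\mu$ Thom forms of two disjoint knots and shrinking their supports, as in~\cite[\S2]{vog}, one finds that $I$ is their linking number. By approximation, $I=lk$ for all disjoint closed paths. All estimates below also hold with the two arguments of $I$ and $J$ interchanged.

In the coordinates $(p,r,u)$, the vectors $(v,0)$ and $(0,w)$ have $u$--components $-v^\perp/r$ and $w^\perp/r$, where $\perp$ is the projection onto $u^\perp$. Their other components are bounded by $|v|$ and $|w|$. Hence
\begin{equation}\label{g:sing}
|L(v,w)|\le C\left(\frac{|\det(u,v,w)|}{r^2}+\frac{|v^\perp||w|+|v||w^\perp|}{r}+|v||w|\right).
\end{equation}
The constant is uniform on compact subsets of a chart, and over compact smooth families of charts. In particular $|L|\le C\dist(x,y)^{-2}$.

\begin{defn}
The \emph{rotation} of a path $\zeta$ in $\R^n$, $n\ge2$, is
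\[
\rot\zeta=\int_{\{\zeta\ne0\}}\frac{|\zeta\wedge\dot\zeta|}{|\zeta|^2}\,dt~.
\]
\end{defn}
This is the length of $\zeta/|\zeta|$. A polynomial path of degree $k$ in $\R^2=\mathbb C$ has rotation at most $k\pi$, as one sees by factoring it. The first part of the next lemma is classical.

\begin{lem}\label{l:rot}
Let $\zeta$ be a $C^{1,1}$ path defined on a compact interval.
\begin{itemize}
\item[(i)] If $\dot\zeta$ has no zero, then $\rot\zeta\le\pi+\rot\dot\zeta$.
\item[(ii)] If $|\zeta|+|\dot\zeta|$ has no zero, then
\[
\rot\zeta\le\pi+14\int\left(1+\frac{|\ddot\zeta|}{|\zeta|+|\dot\zeta|}\right)dt~.
\]
\end{itemize}
\end{lem}
\begin{proof}
By small translations and Fatou's lemma we may assume that $\zeta$ has no zero. Let $e=\zeta/|\zeta|$ and $w=|\dot\zeta|/|\zeta|$. Where $w>0$, let $f=\dot\zeta/|\dot\zeta|$ and let $b\in[0,\pi]$ be the angle between $e$ and $f$. The point $e$ moves on the sphere directly towards $f$, with speed $w\sin b$. Thus $|\dot e|\le|\dot f|-\dot b$ almost everywhere, which proves (i).

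Let $\chi=\min(1,(w-1)_+)$ and $q=|\ddot\zeta|/(|\zeta|+|\dot\zeta|)$. Since $(1-\chi)w\le1$,
\[
|\dot e|\le1+\chi|\dot e|\le1+\chi|\dot f|+\pi|\dot\chi|-\frac{d}{dt}(\chi b)~.
\]
We have $|\dot f|\le2q$ where $w\ge1$, and $|\dot w|\le w^2+|\ddot\zeta|/|\zeta|\le4+3q$ where $1\le w\le2$. The function $\chi b$ is Lipschitz with values in $[0,\pi]$, so integration gives (ii).
\end{proof}

\begin{lem}\label{l:axis}
In a compact subset of a chart with coordinates $(z,\zeta)\in\R\times\R^2$, let $\sigma$ be a segment of the $z$--axis and let $\gamma=(z,\zeta)$ be a $C^{1,1}$ path with $\dot\gamma\ne0$. Then
\[
J(\gamma,\sigma)\le C\big(1+\ell(\gamma)+\rot\dot\gamma+\rot\zeta\big)~,
\]
where $C$ is uniform in the same sense as in~\eqref{g:sing}.
\end{lem}
\begin{proof}
Use~\eqref{g:sing} with $v=\dot\gamma$ and $w=\partial_z$. The integral of the first term over the whole axis is $2|\zeta\wedge\dot\zeta|/|\zeta|^2$, or zero if $\zeta=0$. The integral of $|w^\perp|/r$ over the axis is at most $\pi$. For fixed $q\in\sigma$, the integral of $|v^\perp|/r$ along $\gamma$ is $\rot(\gamma-q)\le\pi+\rot\dot\gamma$. The last term contributes $\ell(\gamma)\ell(\sigma)$.
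\end{proof}

\section{Minimal geodesics}

As $S$ varies, the geodesic joining $\psi_Sy$ to $y$ keeps one of its end points. We therefore estimate all geodesics issuing from $y$ at once. For a smooth unit speed path $\gamma$, let $k(s)$ be its geodesic curvature and let
\[
G_s=\{\exp(t\dot\gamma(s)) : |t|\le D+1\}
\]
be its tangent geodesic at $s$. The union of the $G_s$ has measure zero.

\begin{prop}\label{p:geo}
There is a constant $C$ with the following properties.
\begin{itemize}
\item[(i)] $J(\sigma',\sigma)\le C$ for all geodesics $\sigma,\sigma'$ of length at most $D$.
\item[(ii)] If $\gamma$ is a smooth unit speed path and $y\notin\bigcup_sG_s$, then every geodesic $\sigma$ of length at most $D$ starting at $y$ satisfies
\[
J(\gamma,\sigma)\le C\left(1+\ell(\gamma)+\int\frac{k(s)}{\dist(y,G_s)}\,ds\right).
\]
\end{itemize}
\end{prop}
\begin{proof}
In case (i) put $\gamma=\sigma'$, so that $k=0$. Fix $\eps<1/4$ such that $4\eps$ is less than the injectivity radius. Cut $\sigma$ into at most $C$ pieces and $\gamma$ into at most $C(1+\ell(\gamma))$ pieces of length at most $\eps$. A pair of pieces at distance at least $\eps$ contributes at most $C$.

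For any other pair, use normal coordinates $(z,\zeta)$ centered on the piece of $\sigma$, with the $z$--axis along $\sigma$. These charts form a compact family. On the axis, $\partial_z$ has length one and $\nabla_{\partial_z}\partial_z=0$. Therefore the piece of $\gamma$ satisfies
\[
|\ddot\gamma|\le C(1+k)~,\qquad|\ddot\zeta|\le C(|\zeta|+|\dot\zeta|+k)~.
\]
If $k=0$, Gronwall's inequality shows that $|\zeta|+|\dot\zeta|$ vanishes identically or nowhere. Lemmas~\ref{l:rot}(ii) and~\ref{l:axis} now give (i).

In case (ii), the unit vector $\dot\gamma(s)$ is within $C(|\zeta|+|\dot\zeta|)$ of one of the vectors $\pm\partial_z$ at $(z,0)$. The geodesic with the latter initial vector passes through $y$ at a time $t$ with $|t|\le D+1$. The geodesic flow is Lipschitz for bounded times, so
\[
\dist(y,G_s)\le C(|\zeta(s)|+|\dot\zeta(s)|)~.
\]
The same two lemmas bound the contribution of the pair by $C+C\int k/\dist(y,G_s)\,ds$, where the integral is over the piece of $\gamma$. Summing proves (ii).
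\end{proof}

A \emph{flow} of an integrable field $X$ is a measurable family of $\mu$--preserving maps $\phi_t$, $t\ge0$, with two properties. For all $t,s$ we have $\phi_{t+s}=\phi_t\circ\phi_s$ almost everywhere, and for almost every $x$ the path $\phi_tx$ is an integral curve of $X$ starting at $x$. We use the following theorem of Ambrosio~\cite{amb}, which extends work of DiPerna and Lions~\cite{dl}.

\begin{thm}\label{t:amb}
A divergence--free field $X$ of bounded variation has a flow, unique up to a null set of starting points. If smooth divergence--free fields converge to $X$ in $L^1$, then their flows converge to that of $X$ in measure on $[0,1]\times M$.
\end{thm}
The references work in Euclidean space. The theorem is a consequence of the renormalization property for bounded solutions of the transport equation. This property is local, so it holds on $M$ by using charts in which $\mu$ is the standard volume form.

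Let $X\in BV$ be divergence--free. Then $X\in L^{3/2}$. Averaging $h_a^*(i_X\mu)$ against mollifiers in the variable $a$ gives smooth divergence--free fields $X_n$ with
\begin{equation}\label{g:approx}
X_n\to X\text{ in }L^{3/2}~,\qquad\|X_n\|_{W^{1,1}}\le C\|X\|_{BV}~.
\end{equation}
Define
\[
W_X(x,y)=\sup_\sigma J(\phi_{[0,1]}x,\sigma)~,
\]
where $\sigma$ ranges over all geodesics of length $D$ starting at $y$. By Fatou's lemma, $J$ is lower semicontinuous in the initial direction of $\sigma$. So countably many directions suffice, and $W_X$ is measurable.

\begin{prop}\label{p:W}
For every divergence--free $X\in BV$,
\[
\int_{M\times M}W_X~\mu\wedge\mu\le C(1+\|X\|_{BV})~.
\]
\end{prop}
\begin{proof}
Assume first that $X$ is smooth. The $r$--neighborhood of $G_s$ has volume at most $Cr^2$, hence $\int_M\dist(y,G_s)^{-1}\mu(y)\le C$. Along a nonconstant flow line, $k\,ds\le|\nabla X|\,dt$. Proposition~\ref{p:geo}(ii) gives
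\[
\int_MW_X(x,y)\,\mu(y)\le C+C\int_0^1(|X|+|\nabla X|)(\phi_tx)\,dt~.
\]
This is trivially true for constant flow lines as well. Integrate over $x$.

In general, take $X_n$ as in~\eqref{g:approx}, with flows $\phi^n$. All the flows preserve $\mu$, so Theorem~\ref{t:amb} and Lusin's theorem show that $X_n(\phi^n_tx)\to X(\phi_tx)$ in measure. Pass to a subsequence converging for almost all $(t,x)$. As $|L|$ is lower semicontinuous, Fatou's lemma gives $W_X\le\liminf W_{X_n}$ for almost every $x$ and every $y$. A second application of Fatou's lemma completes the proof.
\end{proof}

\section{Systems of short paths}

We turn to the uniform bounds required by Arnold. This section is not needed for Theorem~\ref{t:main}, and its construction does not use that the fields are divergence--free.

\begin{defn}\label{d:sps}
An \emph{Arnold system} for $X,Y$ is a Borel family of Lipschitz paths $\sigma(p,q)$ of bounded length, one from $p$ to $q$ for each $p,q\in M$, with the following properties.
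\begin{itemize}
\item[(i)] The integrals $I(\sigma,\beta)$ and $I(\beta,\sigma)$ are uniformly bounded. Here $\sigma$ belongs to the family, $\beta$ is disjoint from $\sigma$, and $\beta$ either belongs to the family or is a flow segment of $X$ or $Y$ of duration at most one.
\item[(ii)] For all $T,S$, the closed curves $\phi_{[0,T]}x\cup\sigma(\phi_Tx,x)$ and $\psi_{[0,S]}y\cup\sigma(\psi_Sy,y)$ are disjoint for almost all $(x,y)$.
\end{itemize}
\end{defn}
Condition (i) is the one in~\cite{arn, ark}. Condition (ii), which corresponds to a requirement in~\cite{vog}, ensures that the linking numbers are defined.

\begin{example}\label{b:lip}
Let $m$ be a concave modulus of continuity with $m(r)/r\to\infty$ as $r\to0$. Let $V$ be a smooth divergence--free field in the unit ball, with compact support, which rotates a solid torus rigidly with period one. In a volume preserving chart choose disjoint balls $B(o_k,r_k)$ converging to a point, with $r_k\le2^{-k}$ and $m(r_k)\ge kr_k$. The field
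\[
X(x)=\sum_kkr_kV\big((x-o_k)/r_k\big)
\]
is divergence--free, has modulus of continuity $Cm$, and lies in $W^{1,p}$ for all $p<\infty$.

No family of paths satisfies (i) for $X$. Indeed, let $\gamma$ be an orbit of period $1/k$ inside the $k$--th torus. A meridian of $\gamma$ contains an arc $\beta$, say from $p$ to $q$, with $I(\beta,\gamma)=1/2$. Almost every nearby orbit $\gamma'$ misses $\sigma(p,q)$. Since $\gamma'$ bounds a disc, $I(\sigma(p,q),\gamma')-I(\beta,\gamma')$ is an integer. Thus $|I(\sigma(p,q),\gamma')|\ge1/3$, and $\gamma'$ is traversed $k$ times in unit time.
\end{example}

The use of orbits whose periods tend to zero comes from the example in~\cite[\S3]{vog}. A field with such orbits cannot be Lipschitz~\cite{yor}, so that example does not conflict with the next theorem.

\begin{thm}\label{t:sps}
Any two Lipschitz vector fields on $M$ have an Arnold system. If the fields are smooth, it can be chosen so that each path consists of a bounded number of smooth regular arcs and (i) holds for $J$ in place of $I$, even without the assumption of disjointness.
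\end{thm}

We first work in one chart whose image contains $Q=[-5,5]^3$. Let $U=(-1,1)^3$. For $v\ne0$ and $|s|\le1$, the quantity
\[
\tau(v,s)=\frac{|v_2|+|v_3-sv_1|}{|v|}
\]
measures the angle between $v$ and the line spanned by $(1,0,s)$.

\begin{lem}\label{l:chord}
Let $\alpha\subset Q$ be a Lipschitz graph $x_3=g(x_1)$ in a plane $x_2=\mathrm{const}$. Let $\bar\alpha$ be its chord, and let $\beta\subset Q$ be a path disjoint from both. Assume one of the following.
\begin{itemize}
\item[(a)] The coordinate $x_2$ is weakly monotone along $\beta$.
\item[(b)] There are $\kappa>0$, $|s|\le1$ and a unit vector $v$ with $\tau(v,s)\ge10\kappa$, such that $|g'-s|\le\kappa$ and the unit tangent of $\beta$ is within $\kappa$ of $v$ almost everywhere.
\end{itemize}
Then $|I(\alpha,\beta)-I(\bar\alpha,\beta)|\le C$, where $C$ depends only on the chart and on $\omega$.
\end{lem}
\begin{proof}
Let $\Pi$ be the plane, and let $\Delta\subset\Pi$ be the region between $\alpha$ and $\bar\alpha$, with multiplicities $\pm1$ such that $\partial\Delta=\alpha-\bar\alpha$. We must bound $\int_\beta\theta$, where $\theta=\int_{\partial\Delta}L$ is a smooth $1$--form off $\alpha\cup\bar\alpha$.

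For $q\notin\Pi$ put $\Omega(q)=\int_{\Delta\times\{q\}}\omega$. The integrand is bounded by a constant times the sum of the element of solid angle seen from $q$ and $r^{-1}$ times the element of area. Hence $|\Omega|\le C$. By~\eqref{g:dom}, $d\omega$ vanishes on the product of $\Delta$ with a path, so Stokes's theorem gives $\theta=\pm d\Omega$ off $\Pi$. By continuity, $\theta$ is closed off $\alpha\cup\bar\alpha$, and its integral is bounded over all paths which avoid $\alpha\cup\bar\alpha$ and stay on one closed side of $\Pi$. This settles (a).

Assume (b). If $|v_2|\ge2\kappa$, then (a) holds. Otherwise $|v_3-sv_1|\ge8\kappa$. With $\beta$ parametrized by arc length, $\dot\beta_3-s'\dot\beta_1$ then has one strict sign for all $s'$ with $|s'-s|\le\kappa$. So the projection of $\beta$ to $\Pi$ meets each of $\alpha,\bar\alpha$ at most once. Cut $\beta$ at these parameter values. On each of the at most three parts, deform $\beta_2$ linearly to a monotone function with the same end values. This homotopy avoids $\alpha\cup\bar\alpha$, and (a) applies to each new part.
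\end{proof}

\begin{prop}\label{p:arcs}
Let $X,Y$ be Lipschitz and $0<\eps\le1/2$. There is a Borel family of arcs
\[
\alpha_p(t)=p+(t,f_p(t))~,\qquad p\in U,\ 0\le t\le1~,
\]
with $f_p(0)=0\in\R^2$ and $|f_p'|\le\eps$, having the following properties.
\begin{itemize}
\item[(i)] $|I(\alpha_p,\gamma)|\le C$ for all $p$ and all flow segments $\gamma$ of $X$ or $Y$ of duration at most one which miss $\alpha_p$.
\item[(ii)] Any given rectifiable curve misses $\alpha_p$ for almost every $p$. Preimages of null sets under $p\mapsto\alpha_p(1)$ are null sets.
\item[(iii)] The coordinate $x_2$ is constant on each arc.
\end{itemize}
If $X,Y$ are smooth, then instead of (iii) one can require that the $f_p$ are polynomials of degree at most two, and that (i) holds for $J$ without the assumption of disjointness.
\end{prop}

It suffices to prove (i) for durations at most some fixed $t_0>0$. If $t_0$ is small, such a segment either lies in $[-4,4]^3$ or stays a definite distance from all the arcs. Only the first case needs attention. We extend $X,Y$ from $Q$ to compactly supported fields on $\R^3$ of the same regularity. Both constructions are symmetric in $X$ and $Y$, so we check (i) for nonconstant flow segments of $X$.

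\begin{proof}[Proof for Lipschitz fields]
The direction of $X$ is almost constant on balls whose radius is a small multiple of $|X|$. We superpose two zigzags, one at the scale of the larger field and one at the scale of the smaller field.

\emph{Construction.} Let $K\ge1$ be a Lipschitz constant for $X,Y$. Put $\delta_1=\eps/100$, $\delta_2=\delta_1/10^3$, $\delta_3=\delta_2/10^4$, and
\[
r_1=\frac{\delta_3}{K}\max(|X|,|Y|)~,\qquad r_2=\frac{\delta_3}{K}\min(|X|,|Y|)~.
\]
These functions are $\delta_3$--Lipschitz. For $i=1,2$, choose a maximal set $P_i\subset\{r_i>0\}$ such that the balls $B(q,r_i(q)/10)$, $q\in P_i$, are disjoint. The balls $B(q,r_i(q)/4)$ cover $\{r_i>0\}$. For $q\in P_i$ choose $s_q\in\{\delta_i,2\delta_i,3\delta_i\}$ such that
\begin{equation}\label{g:slopes}
\begin{aligned}
\big||m|-s_q\big|&\ge\delta_1/2&&\text{if }i=1~,\\
\big|\dist(m,\delta_1\Z)-s_q\big|&\ge\delta_2/2&&\text{if }i=2~,
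\end{aligned}
\end{equation}
for $m=X_3(q)/X_1(q)$ and $m=Y_3(q)/Y_1(q)$, whenever these are defined. Each $m$ excludes at most one of the three values. Using the $\ell^1$--norm, let
\[
g_i(x)=\sup_{q\in P_i}s_q\big(r_i(q)-\|x-q\|_1\big)_+~,\qquad H_i(x)=x+g_i(x)e_3~,
\]
with $g_i=0$ if $P_i$ is empty. The maps $H_i$ and $H=H_2\circ H_1$ are bi--Lipschitz. Define $\alpha_p(t)=H(H^{-1}p+te_1)$. Its slope is at most $3\delta_1+4\delta_2\le\eps$, and (iii) holds. The points $p$ whose arc meets a given rectifiable curve lie in a Lipschitz image of a rectangle, and the end point map is bi--Lipschitz. This proves (ii).

We record three facts. First, $g_i\le4\delta_ir_i$, so $H_i^{-1}$ moves a point $x$ by at most $r_i(x)/2$. Second, suppose $r_i(x)>0$. On $B(x,10r_i(x))$ the function $g_i$ is positive, and only centers $q\in B(x,12r_i(x))$ contribute to it. By disjointness of the balls, their number is bounded by an absolute constant. Along a segment in this ball, $g_i$ is thus piecewise affine with a bounded number of pieces.

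Third, where $q\in P_1$ realizes the supremum, $H_1$ turns a segment parallel to $e_1$ into edges of slope $s=\pm s_q$. Where $q\in P_2$ realizes the supremum, $H_2$ turns such an edge into edges of slope $s'=s+s_q(\pm1\pm s)$. Here $\dist(s',\delta_1\Z)$ is within $\delta_2/4$ of $s_q$, so $|s'-m|\ge\delta_2/4$ by~\eqref{g:slopes}. Distinguishing whether or not $|X_1(q)|\ge|X(q)|/2$, we find
\begin{equation}\label{g:trans}
\tau(X(q),s)\ge\delta_1/4\quad(q\in P_1)~,\qquad\tau(X(q),s')\ge\delta_2/8\quad(q\in P_2)~,
\end{equation}
provided $X(q)\neq0$.

\emph{Estimate.} Let $\gamma$ start at $x$, and let $r=\delta_3|X(x)|/K$. Then $r=r_1(x)$ or $r=r_2(x)$. For $t_0\le\delta_3/(2K)$ we have $\ell(\gamma)<r$. The values of $X/|X|$ on $B(x,12r)$ differ from each other by at most $48\delta_3$.

Let $\alpha$ be the part of $\alpha_p$ whose first coordinate is within $2r$ of $x_1$. The rest of $\alpha_p$ contributes at most $C\int_{2r}^\infty r(t-r)^{-2}dt\le C$. If $\alpha$ misses $B(x,2r)$, its contribution is bounded too. Otherwise $\alpha\subset B(x,7r)$, and the first fact gives
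\[
H_2^{-1}\alpha\subset B(x,8r)~,\qquad H^{-1}\alpha\subset B(x,9r_1(x))~.
\]
By the second fact, $H_2^{-1}\alpha$ is a polygon with a bounded number of edges.

If $r=r_1(x)$, divide $\alpha$ into the images of these edges. On each part the slope is within $4\delta_2$ of a number $\pm s_q$ with $q\in P_1\cap B(x,12r)$. By~\eqref{g:trans}, condition (b) of Lemma~\ref{l:chord} holds for this part and $\gamma$, with $v=X(q)/|X(q)|$ and $\kappa=4\delta_2$. If $r=r_2(x)$, then $\alpha$ itself is a polygon with a bounded number of edges. Condition (b) holds for each of them, with $q\in P_2\cap B(x,12r)$ and $\kappa=48\delta_3$.

After an arbitrarily small translation, $\gamma$ misses the chords of all these parts. Lemma~\ref{l:chord} then lets us replace the parts by their chords. Move a chord onto the axis by an affine shear and write $\gamma=(z,\zeta)$. Condition (b) gives $|\dot\zeta|\ge c|\dot\gamma|$, and $|\ddot\gamma|\le C|\dot\gamma|$ because $X$ is Lipschitz. So $\rot\dot\gamma$ and $\rot\dot\zeta$ are bounded. Lemmas~\ref{l:rot}(i) and~\ref{l:axis} prove (i).
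\end{proof}

\begin{proof}[Proof for smooth fields]
\emph{Construction.} Consider $f(z)=za+z^2b$ with $a,b\in\R^2$ and $|a|,|b|\le\eps/20$. Then $|f'|\le\eps$ on $[-6,6]$. Write $X=(X_1,X')$. Along the curve $p+(z,f(z))$ put
\[
\xi(z)=|X|~,\qquad n(z)=X'-X_1f'(z)~.
\]
Both are uniformly Lipschitz on $[-6,6]$, and each derivative of $n$ is uniformly bounded. We claim that there is $c_0>0$ such that, for every $p$, at least half of the parameters $(a,b)$ satisfy
\begin{equation}\label{g:loj}
|n(z)|\ge c_0\,\xi(z)^6\qquad\text{for all }|z|\le5~,
\end{equation}
together with the same inequality for $Y$.

Consider
\[
\Psi_X(a,b)=\left(\frac{\xi(0)}{|n(0)|}\right)^{3/2}+\int_{-6}^6\left(\frac{|z|\,\xi(z)}{|n(z)|}\right)^{3/2}dz~,
\]
where a quotient is zero if $\xi=0$. For fixed $z\ne0$, use $a+zb$ and $b$ as variables. The first of them determines the point at which $X$ is evaluated. If $|X_1|\le\xi/2$ there, then $|n|\ge\xi/2$. Otherwise $|z|\xi/|n|\le2/|b-b_0|$ for some $b_0$ independent of $b$. Since $|b-b_0|^{-3/2}$ is locally integrable in the plane, the second term of $\Psi_X$ has bounded mean. The first term is treated in the same way with the variable $a$. Hence $\Psi_X+\Psi_Y\le C_1$ for half of the parameters, with $C_1$ independent of $p$.

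Fix such parameters and a point $|z|\le5$ with $\xi=\xi(z)>0$. From $|n(0)|\ge c\,\xi(0)$ we get $|n(z)|\ge c\,\xi-C|z|$. This proves~\eqref{g:loj} for $|z|\le c_1\xi$, if $c_1,c_0$ are small. Suppose that $|z|>c_1\xi$ and $|n(z)|<h:=c_0\xi^6$. On the interval of length $h$ starting at $z$ and pointing away from zero, we have $|n|\le Ch$ and $\xi(\cdot)\ge\xi/2$. Thus
\[
C_1\ge c\,h\,(\xi^2/h)^{3/2}=c\,c_0^{-1/2}~,
\]
which is impossible for small $c_0$. This proves the claim.

Call the parameters in the claim good for $p$. Draw a sequence of parameters independently at random. By Fubini's theorem, some such sequence contains a good parameter for almost every $p$. For these $p$, define $f_p$ by the first good parameter in the sequence. For the remaining $p$, take the lexicographically smallest good parameter. Goodness is a closed condition on $(p,a,b)$, so this is a Borel choice. Outside a null set of $p$ the arcs are translates of countably many curves, which implies (ii).

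\emph{Estimate.} Use the coordinates $z=x_1-p_1$ and $\zeta=x'-p'-f_p(z)$, in which $\alpha_p$ lies on the axis. These charts belong to a compact family. In them the field has a Lipschitz constant $K\ge1$ on $|z|\le6$ which is independent of $p$, and its $\zeta$--component on the axis is $n(z)$. By Lemma~\ref{l:axis} it is enough to bound $\rot\zeta$ for $\gamma=(z,\zeta)$.

Let $v=|\dot\gamma(0)|$ and $t_0\le1/(100K)$, so that $|\dot\gamma-\dot\gamma(0)|\le v/10$. If $|\dot\zeta(0)|\ge v/2$, then $\rot\dot\zeta\le C$ and Lemma~\ref{l:rot}(i) applies. If $|\zeta(0)|\ge v/(10K)$, then $|\dot\zeta|\le C|\zeta|$ throughout, and $\rot\zeta\le C$.

In the remaining case $|\dot z|\ge3v/4$ and $|\zeta|\le v/(5K)$ throughout. So $z$ runs monotonically through an interval $Z\subset[-5,5]$ of length at most $2vt_0$, and $\xi\ge v/2$ on $Z$. By~\eqref{g:loj}, $|n|\ge cv^6$ on $Z$. Regard $n$ as complex valued, and let $P$ be its Taylor polynomial of degree $11$ at a point of $Z$. Then
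\[
|n-P|\le C|Z|^{12}~,\qquad|n'-P'|\le C|Z|^{11}~.
\]
For small $t_0$ it follows that $|P|\ge cv^6$ on $Z$. Consequently
\[
\rot(n|_Z)\le11\pi+\int_Z\left|\frac{n'}{n}-\frac{P'}{P}\right|dz\le11\pi+C\frac{|Z|^{12}}{v^{12}}\le C~.
\]
Finally, $\dot\zeta=n(z(t))+A(t)\zeta$ with a smooth, uniformly bounded matrix $A$. Let $\dot\Phi=A\Phi$ and $\Phi(0)=\mathrm{id}$. The definition of rotation gives $\rot(\Phi^{\pm1}g)\le C(1+\rot g)$ for every path $g$. The derivative of $\Phi^{-1}\zeta$ is $\Phi^{-1}n(z(t))$, which has no zero and has bounded rotation. Lemma~\ref{l:rot}(i) bounds $\rot(\Phi^{-1}\zeta)$, and hence $\rot\zeta$.
\end{proof}

We now join the arcs to paths which lead every point into one small cube. Paths through fixed base points were used for the $L^1$--theory in~\cite{kv}.

\begin{proof}[Proof of Theorem~\ref{t:sps}]
\emph{The paths.} There is a nonempty open set on which each of $X,Y$ vanishes identically or nowhere. In it choose a small closed coordinate cube $O'$, and a nonempty open cone $\mathcal C=-\mathcal C\subset\R^3\setminus\{0\}$, such that no nonzero value of $X$, $Y$ or $E_a$, $a\in\mathcal C$, on $O'$ is parallel to a coordinate axis. Let $O$ be the open concentric cube of half the size.

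A \emph{box} is a chart whose image contains $Q$ and in which $E_a=e_1$ for some $a\in\mathcal C$. If $a$ is small, every point is the origin of a box for $a$. The maps $h_a$ with small $a\in\mathcal C$ generate a group with open orbits, which is therefore transitive. By compactness, $M$ is covered by finitely many compact sets $V_k$, each equipped with a finite sequence of boxes as follows. The successive steps $p\mapsto p+e_1$ in these boxes carry $V_k$ into $O$, and each step starts in the cube $U$ of its box.

Regard all the boxes in these sequences as distinct. The stated property survives small changes of their vectors $a$, so we may assume that these vectors are pairwise linearly independent. It also survives errors of size at most $\eps$ in each step, if $\eps$ is small.

Apply Proposition~\ref{p:arcs} in every box. For $p\in M$, take the first $V_k$ containing $p$ and follow the arcs of its boxes in turn. This gives a path from $p$ into $O$, the \emph{tail} of $p$. The path $\sigma(p,q)$ consists of the tail of $p$, three segments in $O$ parallel to the three axes, and the reversed tail of $q$.

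\emph{Condition (i).} Each path has a bounded number of pieces, namely arcs and segments, so we may treat these separately. An arc and a flow segment are covered by Proposition~\ref{p:arcs}. A short nonconstant flow segment near $O$ is uniformly transverse to the axes. Lemmas~\ref{l:rot}(i) and~\ref{l:axis} bound its integral $J$ with a segment in $O$.

It remains to consider two pieces. Say that they have the same \emph{type} if they are arcs of the same box or parallel segments in $O$. Cut them into parts of length at most $\eps$. Only pairs of parts at distance less than $\eps$ matter, and for small $\eps$ such a pair lies in the cubes ($Q$ or $O'$) of both pieces. If the types differ, the directions of the two parts are within $C\eps$ of two lines making an angle of at least $c$. These two constants depend only on the boxes and on $O'$. We fix $\eps$ small compared to them.

In the smooth case, move one part onto the axis by a polynomial shear, and write the other as $(z,\zeta)$. It has bounded length and curvature. If the types agree, $\zeta$ is a polynomial in $z$ of degree at most two. If they differ, $|\dot\zeta|\ge c$ and $|\ddot\zeta|\le C$. In both cases $\rot\zeta\le C$, and Lemma~\ref{l:axis} bounds $J$.

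In the Lipschitz case, the two parts are disjoint. After an arbitrarily small translation of one of them in its chart, that part and its chord miss the other part and its chord. Lemma~\ref{l:chord} lets us replace first one and then the other by its chord, using (a) for equal types and (b) for different types. Segments in $O$ need no replacement. The preceding paragraph applies to the chords.

\emph{Condition (ii).} By Proposition~\ref{p:arcs}(ii) and induction on the steps, a given rectifiable curve misses almost every tail, and the end point map of the tails pulls null sets back to null sets. The flow is Lipschitz in $(t,x)$ for bounded times of either sign. So for fixed $y$, the second closed curve misses $\phi_{[0,T]}x$ and the tails of $x$ and $\phi_Tx$, for almost every $x$. The same holds with the roles exchanged.

Finally, any two segments parallel to axes have a coordinate that is constant on both. If two of our segments meet, then the end point of the tail of $x$ or $\phi_Tx$ shares a coordinate with the end point of the tail of $y$ or $\psi_Sy$. This happens only on a null set.
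\end{proof}

\section{Asymptotic linking number and Arnold's theorem}

From now on $X,Y$ are divergence--free and of bounded variation. Hodge theory provides $\eta_X\in W^{1,3/2}\subset L^3$. So $\mathcal H(X,Y)$ is defined, and it is continuous for the $L^{3/2}$--norms of $X,Y$. Put $F(x,y)=L(X(x),Y(y))$ and
\[
A_{T,S}F(x,y)=\frac1{TS}\int_0^T\int_0^SF(\phi_tx,\psi_sy)~ds~dt~.
\]
The ergodic theorem of Dunford and Zygmund for independent times requires $F\in L\log L$, cf.~\cite{kre}. This covers bounded fields. In general we use the structure of $F$ instead.

\begin{prop}\label{p:erg}
The function $|X(x)||Y(y)|\dist(x,y)^{-2}$ is integrable. As $T,S\to\infty$, the averages $A_{T,S}F$ converge almost everywhere and in $L^1$ to a function with integral $\mathcal H(X,Y)$.
\end{prop}
\begin{proof}
For $j\ge0$, let $\mathcal B_j$ consist of the closed balls of radius $2^{1-j}$ around the points of a maximal $2^{-j}$--separated set. These balls have bounded overlap, and any two points at distance at most $2^{-j}$ lie in one of them. For $B\in\mathcal B_j$ put $g_B=2^j|X|\mathbf 1_B$ and $h_B=2^j|Y|\mathbf 1_B$. We claim that
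\begin{equation}\label{g:sum}
\sum_{j}\sum_{B\in\mathcal B_j}\|g_B\|_1^q\le C_q\|X\|_{3/2}^q\qquad\text{for }q>3/2~,
\end{equation}
and likewise for $h_B$. We argue as in~\cite{hed}. Normalize $\|X\|_{3/2}=1$, and let $N$ be the Hardy--Littlewood maximal function of $|X|$. H\"older's inequality and the definition of $N$ give $\|g_B\|_1\le C\min(1,4^{-j}N(x))$ for $x\in B$. As $4^q>8$, the sum in~\eqref{g:sum} is at most
\[
C\int_M\sum_j8^j\min(1,4^{-j}N)^q\,\mu\le C\int_MN^{3/2}\mu\le C~.
\]

For $0<\dist(x,y)\le2^{-k}$ we have
\begin{equation}\label{g:tensor}
\frac{|X(x)||Y(y)|}{\dist(x,y)^2}\le4\sum_{j\ge k}\sum_{B\in\mathcal B_j}g_B(x)h_B(y)~.
\end{equation}
By the Cauchy--Schwarz inequality and~\eqref{g:sum} with $q=2$, the left hand side has integral at most $C\|X\|_{3/2}\|Y\|_{3/2}$ over $M\times M$. Thus~\eqref{g:hopf} extends to $X,Y$ by~\eqref{g:approx}.

Using a continuous cutoff, write $F=F_k+R_k$, where $F_k$ vanishes near the diagonal and $R_k$ is supported in $\dist\le2^{-k}$. In our frame, $F_k=\sum K_{ij}(x,y)X_i(x)Y_j(y)$ with continuous $K_{ij}$. By the Stone--Weierstrass theorem, $F_k$ is a finite sum of products $g(x)h(y)$ of integrable functions, up to an error of at most $\eps|X(x)||Y(y)|$. Birkhoff's theorem applies to each factor of such a product, including the bound for the error. Since $\eps$ is arbitrary, $A_{T,S}F_k$ converges almost everywhere.

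For $g\ge0$ let $g^*=\sup_{T\ge1}\frac1T\int_0^Tg\circ\phi_t\,dt$, and define $h^*$ similarly using $\psi$. The maximal ergodic theorem gives $\mu\{g^*>t\}\le C\|g\|_1/t$, and hence $\int(g^*)^{7/8}\mu\le C\|g\|_1^{7/8}$. By~\eqref{g:tensor},
\[
\int_{M\times M}\Big(\sup_{T,S\ge1}A_{T,S}|R_k|\Big)^{7/8}\mu\wedge\mu
\le C\sum_{j\ge k}\sum_{B\in\mathcal B_j}\|g_B\|_1^{7/8}\|h_B\|_1^{7/8}~.
\]
The right hand side tends to zero as $k\to\infty$, by~\eqref{g:sum} with $q=7/4$. The difference between the upper and lower limits of $A_{T,S}F$ is at most twice this supremum, so it vanishes almost everywhere.

Finally, the operators $A_{T,S}$ are contractions of $L^1$ and preserve integrals. By the mean ergodic theorem they converge in $L^1$ on products $g(x)h(y)$, and therefore on all of $L^1$.
\end{proof}

Choose minimal geodesics $\sigma(p,q)$ in a Borel way, and let
\[
\Gamma_T(x)=\phi_{[0,T]}x\cup\sigma(\phi_Tx,x)~,\qquad
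\Gamma'_S(y)=\psi_{[0,S]}y\cup\sigma(\psi_Sy,y)~.
\]
These curves must pass through each other whenever their linking number changes. To include all times, we make the following convention.

\begin{defn}
We put $lk_{T,S}(x,y)=I(\Gamma_T(x),\Gamma_S'(y))$. This is the linking number whenever the curves are disjoint. The \emph{asymptotic linking number} is
\[
\lambda_{X,Y}(x,y)=\lim_{T,S\to\infty}\frac{lk_{T,S}(x,y)}{TS}~.
\]
\end{defn}

The next lemma shows that this retains its topological meaning for fields of bounded variation.

\begin{lem}\label{l:disj}
For given $T,S$ and almost all $(x,y)$, the two curves are disjoint, except possibly for one crossing of the two geodesics. Resolving this crossing in either way gives a linking number that differs from $lk_{T,S}(x,y)$ by at most a uniform constant.
\end{lem}
\begin{proof}
If two nonconstant paths meet, the double integral of $\dist^{-2}$ with respect to their arc lengths diverges. By Proposition~\ref{p:erg}, this occurs for the two flow segments only on a null set. Constant flow lines cause no difficulty, since paths have measure zero.

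Let $\sigma$ be a geodesic. The planar Hardy inequality $\int|g|/|\zeta|\le\int|\nabla g|$, applied in charts across $\sigma$, together with~\eqref{g:approx}, shows that $|X|/\dist(\cdot,\sigma)$ is integrable. Its time integral diverges along a flow line which starts off $\sigma$ and reaches $\sigma$. So for fixed $y$, almost every flow line of $X$ misses $\sigma(\psi_Sy,y)$, and the same holds with the roles exchanged.

Thus neither geodesic contains an end point of the other. By minimality they meet at most once, and not tangentially. To resolve a crossing, replace a very short piece of one of them by two geodesic segments. Proposition~\ref{p:geo}(i) bounds the change in $I$ against the other geodesic. The other flow segment is at positive distance from the crossing, so its contribution to the change is arbitrarily small.
\end{proof}

We can now prove the pointwise form of Arnold's theorem.

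\begin{thm}\label{t:main}
Let $X,Y$ be divergence--free vector fields of bounded variation on $M$, and close their flow lines by minimal geodesics. For almost every $(x,y)$, the integral $lk_{T,S}(x,y)$ converges absolutely for all $T,S$, and the limit $\lambda_{X,Y}(x,y)$ exists as $T,S\to\infty$ independently. The limit also exists in $L^1$, and
\[
\int_{M\times M}\lambda_{X,Y}~\mu\wedge\mu=\mathcal H(X,Y)~.
\]
The limit and the exceptional null set can be taken to be the same for all choices of minimal geodesics.
\end{thm}
\begin{proof}
Split $lk_{T,S}$ into four integrals. The two flow segments give $TS\,A_{T,S}F$. Proposition~\ref{p:geo}(i) bounds the integral over the two geodesics. For the mixed terms, cut the flow lines at integer times. The reverse of $\sigma(\psi_Sy,y)$ is an initial part of a geodesic of length $D$ starting at $y$, whatever $S$ is, and similarly for $x$. Hence for almost all $(x,y)$ and all $T,S$,
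\[
\big|lk_{T,S}-TS\,A_{T,S}F\big|\le C+\sum_{0\le n<T}W_X(\phi_nx,y)+\sum_{0\le n<S}W_Y(\psi_ny,x)~,
\]
where $W_Y$ is defined with the arguments of $J$ interchanged. The right hand side does not depend on the choice of geodesics.

The functions $W_X,W_Y$ and $F$ are integrable by Propositions~\ref{p:W} and~\ref{p:erg}. This gives the absolute convergence. By Birkhoff's theorem for $\phi_1\times\mathrm{id}$ and $\psi_1\times\mathrm{id}$, the right hand side is at most $C(x,y)(T+S)$ for $T,S\ge1$, with $C(x,y)$ finite almost everywhere. Its $L^1$--norm is at most $C(T+S)$. Divide by $TS$ and apply Proposition~\ref{p:erg}.
\end{proof}

For Lipschitz fields one may close with an Arnold system instead. Then the linking number of any disjoint pair differs from $TS\,A_{T,S}F$ by at most $C(1+T+S)$, with $C$ independent of $x,y$. So one obtains the same function $\lambda_{X,Y}$.

We end by showing that a full derivative is needed in Theorem~\ref{t:main}.

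\begin{example}\label{b:bv}
We construct divergence--free fields $X,Y$ with flows, where $Y$ is smooth and $X\in W^{s,1}\cap L^p$ for all $s<1$ and $p<2$, such that
\[
\limsup_{T,S\to\infty}\frac{|lk_{T,S}(x,y)|}{TS}=\infty
\]
on a set of positive measure, even along times at which the curves are disjoint. The fields have compact support in $\R^3$ and can be placed in a small flat ball of $M$. Let $(\rho,\varphi,x_3)$ be cylindrical coordinates.

On the cylinder $\R/\pi\Z\times\R$, choose a smooth noncontractible simple closed curve containing $\{0\}\times[-1,1]$. Write it as a regular zero level of a function $k(\varphi,x_3)$ defined nearby, with $k=\varphi$ near this segment. Let $Y$ be $k_\varphi\partial_3-k_{x_3}\partial_\varphi$ times a cutoff function of $(\rho,k)$ which is one near $(1,0)$. For $y$ near $(1,0,0)$, the orbit is periodic and invariant under the half turn about the axis. In each period it runs upwards through the segment $\{(-y_1,-y_2,t):|t|\le1/2\}$. Meanwhile its closing chord sweeps a triangle in the plane $x_2=bx_1$, where $b=y_2/y_1$.

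In the $(x_1,x_2)$--plane, extend the arcs $x_2=m|x_1|$, $|x_1|\le2$, for small $|m|$, to a smooth family of closed curves outside the square $[-2,2]^2$. They fill an annulus pinched at the origin, and we arrange that $m$ is a function without critical points on the rest of it. Let $X_0$ be $(\partial_2m,-\partial_1m,0)$ times a cutoff function of $(m,x_3)$ which is one near $(0,0)$. Its flow lines cross the axis in finite time, and we continue them along the same closed curves. The resulting flow preserves volume, because area is the product of $dm$ and Hamiltonian time.

Inside $[-2,2]^2\times\R$, transport $X_0$ and its flow by the shear $x\mapsto x+(0,g(x_1))$. Here $g$ is supported in $[0,1]$, is smooth away from zero, satisfies $|g|\le1$, and equals $t(\cos\log t,\sin\log t)$ for small $t>0$. The resulting field $X$ satisfies $|X|\le C/\rho$ and $|\nabla X|\le C/\rho^2$. Hence $X\in L^p$ for $p<2$, and $\|X(\cdot+h)-X\|_1\le C|h|\log(1/|h|)$ for small $h$. This gives $X\in W^{s,1}$ for $s<1$.

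For small $(m,a)$ there is a closed orbit $\gamma$ of $X$ through $o=(0,0,a)$ which leaves $o$ along
\[
(t,\ mt+t\cos\log t,\ a+t\sin\log t)~.
\]
These orbits fill a set of positive measure. For $y$ near $(1,0,0)$, the closing chord passes through $o$ with small slope at arbitrarily large times $S_0$. For almost every such $y$, this chord meets $\gamma$ only in $o$, the orbit of $y$ misses $\gamma$, and $b\ne-m$.

Near $o$, the other intersections of $\gamma$ with the plane $x_2=bx_1$ are given by $\cos\log t=b-m$. Those below the chord through $o$ are the ones with $\sin\log t<0$. They accumulate at $o$, and they all have the same sign, since the derivative of $x_2-bx_1$ along $\gamma$ is $-\sin\log t$ there. As $S$ increases to $S_0$, the moving chord eventually crosses $\gamma$ only at these points, and it crosses infinitely many of them. So $|lk(\gamma,\Gamma'_S(y))|\to\infty$. Taking for $T$ any multiple of the period of $\gamma$ proves the assertion.
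\end{example}

\end{document}
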